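\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{algorithm}
\usepackage{algorithmic}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\load}{\mathrm{load}}

\title{Routing Half of the Demand Confluently}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Routing and network design problems}
\keywords{Confluent flow, unsplittable flow, integrality gap}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
A flow is confluent if every node forwards all of its traffic along one arc. Suppose that a set of demands can be routed fractionally in a network with uniform node capacities. In 2004, Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta showed that a third of the total demand can then be routed confluently within the same capacities. We prove that the optimal fraction is one half. The proof gives a deterministic $2$-approximation for maximum-throughput confluent flow. We also show that the integrality gap of the flow relaxation is exactly $2$ for arbitrary profits, and that it tends to $e/(e-1)$ as the demands become small. As a consequence, we raise the routable fraction for single-source unsplittable flow from the $0.226$ of Dinitz, Garg, and Goemans to $1/4$.
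\end{abstract}

\section{Introduction}

Many networks route by destination alone. A router keeps one next hop for each destination, and an evacuation plan puts one exit sign at each junction. Two streams that meet therefore stay together for the rest of their journey. Flows with this property are called \emph{confluent}. Formally, we are given a directed graph $G=(V,A)$ and a set $T\subseteq V$ of $k$ sinks, which have no outgoing arcs. Every node, including every sink, has capacity $1$. There is a set $R$ of requests, and request $i$ asks to send $d_i\in(0,1]$ units from a node $s_i$ to any sink. A \emph{confluent routing} consists of node-disjoint in-trees, one rooted at each sink, together with a set of accepted requests located in these trees. The requests accepted in each tree must have total size at most $1$. This model covers a single destination of unlimited capacity (let each arc into it end at its own sink) and undirected graphs (replace each edge by two arcs).

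The study of confluent flows was started by Chen, Rajaraman, and Sundaram~\cite{CRS06}. Later work considered congestion minimization~\cite{CKLRSV07}, larger out-degrees~\cite{DSVW07}, non-uniform capacities~\cite{DS10,SVW15,SV17}, and flows over time~\cite{GKQ17}. A central question is how much is lost in comparison with an ordinary, splittable flow. Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta~\cite{CKLRSV07} studied it under the assumption that a splittable flow can serve all requests. They showed that all requests can be served confluently with congestion $1+\ln k$, which is optimal up to an additive constant. They also showed that, if the capacities must be respected, a confluent routing can still serve $1/3$ of the total demand. Shepherd and Vetta~\cite{SV17} record the factor $3$ as the best known for this \emph{demand maximization} problem, and we know of no later improvement.

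An easy example shows that one cannot guarantee more than $1/2$. Take $k$ sinks and $2k-1$ further nodes. Each of these nodes has an arc to every sink and one request of size $k/(2k-1)$. Splitting each request evenly among the sinks serves all of them. However, no tree can hold two requests, so a confluent routing serves at most a fraction $k/(2k-1)$ of the demand. The loss in this example comes only from the indivisibility of the requests. Confluence is a second source of loss: even with arbitrarily small requests, it can force us to give up nearly a $1/e$ fraction (see \cref{app:gap}). One might expect the two losses to compound, which would put the true answer strictly below $1/2$. We show that they do not.

\paragraph*{Maximum Confluent Flow}
We consider the general form of the problem, in which requests have profits and a splittable flow need not be able to serve all of them.

\begin{definition}[Maximum Confluent Flow Problem]
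Given $G$, $T$, and requests $i\in R$ with sizes $d_i\in(0,1]$ and profits $\pi_i\ge0$, find a confluent routing that maximizes the total profit of the accepted requests. The case $\pi_i=d_i$ is the \emph{maximum throughput} problem.
\end{definition}

The problem contains the knapsack problem, so it is NP-hard. In its natural relaxation, $x_i$ is the accepted fraction of request $i$ and $f$ is a splittable flow:
\begin{align*}
\text{maximize}\quad&\sum_{i\in R}\pi_ix_i\\
\text{subject to}\quad&\load(v):=f(\delta^-(v))+\sum_{i:\,s_i=v}d_ix_i\le1&&\forall v\in V,\\
&f(\delta^+(v))=\load(v)&&\forall v\in V\setminus T,\\
&f\ge0,\quad x\in[0,1]^R.
\end{align*}
We write $\LP$ for its optimal value.

\paragraph*{Our contribution and techniques}
Our first result determines the fraction of the demand that can always be routed confluently.

\begin{restatable}{theorem}{thmhalf}\label{thm:half}
There is a deterministic polynomial-time algorithm for the maximum throughput problem that returns a confluent routing of throughput at least $\LP/2$. In particular, if a splittable flow can serve all requests, then a confluent routing can serve half of the total demand.
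\end{restatable}

We grow the trees outward from the sinks and adjust the splittable flow along the way. The main point is that the flow still waiting to enter a tree can be kept at most $1$ at all times. Whenever this flow has to move from one tree to another, we are free to choose the direction of the move. We then give each tree a price that reflects how well it can use further flow, and we always move flow toward the higher price. \Cref{sec:throughput} describes the algorithm.

Choosing the directions at random gives the same factor for every request individually, and hence for arbitrary profits.

\begin{restatable}{theorem}{thmprofit}\label{thm:profit}
For every feasible solution $(x,f)$ of the relaxation, there is a distribution over confluent routings in which each request $i$ is accepted with probability exactly $x_i/2$. Furthermore, for every $\varepsilon>0$, a randomized algorithm finds a confluent routing of expected profit at least $(1-\varepsilon)\LP/2$ in time polynomial in the input size and $1/\varepsilon$.
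\end{restatable}

The same random trees give a better guarantee when the requests are small.

\begin{restatable}{theorem}{thmsmall}\label{thm:small}
If all sizes are at most $\delta$, then a randomized polynomial-time algorithm finds a confluent routing of expected profit at least $(1-\delta)(1-1/e)\LP$. If requests may be served partially for a proportional profit, the guarantee is $(1-1/e)\LP$ for arbitrary sizes.
\end{restatable}

The constants $1/2$ and $1-1/e$ in these theorems are optimal relative to $\LP$ (\cref{lem:gap}).

Our last result concerns \emph{single-source unsplittable flow}~\cite{Kle96}. Here the arcs have arbitrary capacities, and each accepted request uses one path, but paths that meet may separate again. As usual, we make the \emph{no-bottleneck assumption} that no request is larger than the smallest capacity. Dinitz, Garg, and Goemans~\cite{DGG99} showed that $22.6\%$ of a fractionally routable demand can be routed unsplittably. The corresponding factor $4.43$ is also recorded as the best known in~\cite{SV17}.

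\begin{restatable}{theorem}{thmunsplit}\label{thm:unsplit}
For single-source unsplittable flow under the no-bottleneck assumption, a deterministic polynomial-time algorithm routes at least $1/4$ of the maximum fractional throughput. For arbitrary profits and every fixed $\varepsilon>0$, a randomized polynomial-time algorithm obtains at least $(1-\varepsilon)/4$ of the maximum fractional profit in expectation. Both statements hold in directed and in undirected graphs.
\end{restatable}

\noindent\textbf{Comparison with earlier techniques.}
Attaching nodes to sinks, cancelling sawtooth cycles, and examining a terminal strongly connected component all come from Chen et al.~\cite{CKLRSV07}. We replace their remaining operation, which deactivates a sink, by a shift along a leaf-to-leaf path. Such shifts are the basic move of pipage and dependent rounding~\cite{AS04,GKPS06}. The proof of \cref{thm:profit} applies a best-fit rule to a distribution of knapsack loads, as Jiang, Ma, and Zhang~\cite{JMZ22} do for online stochastic knapsack. Our invariant is different, and we apply the rule backward in time. The proof of \cref{thm:small} uses the function $1-e^{c-1}$ known from online budgeted allocation~\cite{MSVV07}.

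\paragraph*{Additional notations}
Throughout, $(x,f)$ is a feasible solution of the relaxation, and the algorithms start from an optimal one. The \emph{mass} of request $i$ is $m_i:=d_ix_i$. For $X\subseteq R$, we write $d(X)$ and $m(X)$ for the total size and the total mass of $X$. We discard all requests with $x_i=0$. We also cancel all flow cycles, which increases no load, so that the support of $f$ is acyclic.

\section{Algorithm for Maximum Throughput}\label{sec:throughput}

This section describes the algorithm behind our first theorem. The full analysis is in \cref{app:throughput}.

\thmhalf*

The algorithm has two parts, which run together. The first grows the trees and is shared by all our results. The second selects the requests and steers the first.

\noindent\textbf{Part 1: Growing the trees.}
At the start, each tree consists of its sink, and all other nodes are \emph{free}. We keep each tree contracted to a single node, which we name after its sink. Let $H$ be the support of the current flow in the contracted graph. Parallel arcs of $H$ are always merged: we add their flows and remember one of them as a representative. Isolated free nodes are deleted.

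When a node joins a tree, its requests are \emph{revealed} in that tree, one at a time in a fixed order. Requests located at sinks are revealed at the start. The \emph{pending flow} $y_t$ of a tree $t$ is the flow on the arcs of $H$ that enter $t$, plus the mass of the requests in $t$ that have not yet been revealed.

Let $\widehat H$ be obtained from $H$ by adding a \emph{reverse arc} $(t,v)$ for every arc $(v,t)$ that enters a tree. While a free node remains, we perform the first applicable step below.

\begin{description}
\item[Attach.] Suppose that a free node $v$ has exactly one outgoing arc, and that this arc enters a tree $t$. Add $v$ to $t$ through this arc and reveal the requests of $v$.

\item[Cancel.] Suppose that $\widehat H$ has a simple directed cycle with at least three arcs. Let $\eta$ be the smallest flow on an arc of $H$ in this cycle. Subtract $\eta$ from the flow on every arc of $H$ in the cycle, and add $\eta$ to $f(v,t)$ for every reverse arc $(t,v)$ in the cycle.

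\item[Shift.] Find distinct trees $t_0,\dots,t_r$ and distinct free nodes $v_1,\dots,v_r$, with $r\ge1$, such that $H$ contains the arcs $(v_j,t_{j-1})$ and $(v_j,t_j)$ for all $j$, and each of $t_0$ and $t_r$ has exactly one incoming arc. Let
\[
\alpha:=\min_j f(v_j,t_{j-1}),\qquad \beta:=\min_j f(v_j,t_j).
\]
Choose $\theta\in\{-\alpha,\beta\}$. For all $j$, add $\theta$ to $f(v_j,t_{j-1})$ and subtract $\theta$ from $f(v_j,t_j)$.
\end{description}

The next lemma collects everything that we need from this procedure.

\begin{restatable}{lemma}{lemgrow}\label{lem:grow}
For any choices of $\theta$, the procedure ends after at most $|A|$ steps and runs in polynomial time. It produces node-disjoint in-trees of $G$ rooted at the sinks and reveals every request exactly once. Moreover:
\begin{enumerate}
\item At all times, $0\le y_t\le1$ for every tree $t$. At the start $\sum_t y_t=m(R)$, and at the end every $y_t$ is $0$.
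\item Revealing request $i$ in tree $t$ decreases $y_t$ by $m_i$. A Shift adds $\theta$ to $y_{t_0}$ and subtracts $\theta$ from $y_{t_r}$. The pending flows change in no other way.
\end{enumerate}
\end{restatable}

The reason for the bound $y_t\le1$ is that a tree gains pending flow only when it has a single in-neighbor, and the load of this neighbor is at most $1$.

\noindent\textbf{Part 2: Selecting requests and setting prices.}
Each tree is \emph{open} or \emph{closed}, and all trees start open. Let $c_t$ be the total size of the requests currently accepted in $t$. An open tree has accepted every request revealed in it so far. We let $q_t$ be the product of $1-d_i$ over these requests, so that initially $q_t=1$. The \emph{price} of $t$ is
\[
p_t:=1-\frac1{2q_t}\quad\text{if $t$ is open},\qquad p_t:=0\quad\text{if $t$ is closed}.
\]
A closed tree rejects all further requests. An open tree accepts a newly revealed request $i$ and proceeds as follows.
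\begin{itemize}
\item If the accepted requests, including $i$, have total size at most $1$, it keeps all of them. It becomes closed if now $q_t\le1/2$.
\item Otherwise, it drops earlier requests one at a time until the total size is at most $1$. It then becomes closed.
\end{itemize}
In a Shift, we choose $\theta=\beta$ if $p_{t_0}\ge p_{t_r}$, and $\theta=-\alpha$ otherwise.

\begin{proof}[Proof Sketch of \cref{thm:half}]
Consider the potential $\Phi:=\sum_t(c_t+p_ty_t)$. All prices start at $1/2$, so $\Phi$ starts at $m(R)/2$. At the end, $\Phi$ equals the throughput. A Shift does not decrease $\Phi$, because it moves flow toward the higher price. When a revealed request fits, the growth of $c_t$ pays for the decrease of $p_ty_t$; this uses $y_t\le1$. When it does not fit, we show that exchanging requests raises $c_t$ by at least $p_t$ (\cref{lem:price}), which pays for closing the tree.
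\end{proof}

\section{Approximation Algorithms for General Profits}\label{sec:profit}

For general profits we run only Part~1, and we choose the direction of each Shift at random:
\[
\Pr[\theta=\beta]=\frac{\alpha}{\alpha+\beta},\qquad\Pr[\theta=-\alpha]=\frac{\beta}{\alpha+\beta}.
\]
All other choices are made by a fixed rule. We call this the \emph{random procedure}. Since $\E[\theta]=0$, \cref{lem:grow} shows that $y_t$ plus the mass already revealed in $t$ is a martingale. As $y_t$ ends at $0$, at every moment we have
\begin{equation}\label{eq:future}
\E[\text{mass still to be revealed in }t\mid\text{history}]=y_t\le1.
\end{equation}
Once the trees are complete, we solve a separate knapsack problem in each of them. The following lemma, proved in \cref{app:gap}, shows that the resulting constants cannot be improved.

\begin{restatable}{lemma}{lemgap}\label{lem:gap}
For every $\varepsilon>0$, there is an instance in which a splittable flow serves all requests and no confluent routing serves more than a fraction $1/2+\varepsilon$ of the demand. For all $\varepsilon,\delta>0$, the same holds for the fraction $1-1/e+\varepsilon$, even if all sizes are at most $\delta$ and requests may be served partially.
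\end{restatable}

\subsection{Approximation via Backward Best-Fit Selection}

\thmprofit*

Fix a tree and consider its requests in the reverse of the order in which they were revealed. When we reach request $i$, the later requests that we have accepted occupy a random amount $L$ of the capacity. We want to accept $i$ on an event of probability $x_i/2$ on which it fits. If $d_i\le1/2$, then \eqref{eq:future} and Markov's inequality provide such an event. For larger requests we also need to know that $L$ is often small, so we maintain the following property.

\begin{definition}\label{def:good}
Let $y\in[0,1]$. A random variable $L$ with finitely many values is \emph{$y$-good} if $0\le L\le1$, $\E[L]=y/2$, and
\begin{equation}\label{eq:good}
\Pr[L\le z]\ge\frac{1-y}{2(1-z)}\qquad\text{for all }z\in[0,1/2].
\end{equation}
\end{definition}

These conditions are linear in $y$ and in the law of $L$, so a random Shift preserves them. They also survive the addition of a request, provided that we add it to the fullest outcomes in which it fits. We give the proof in \cref{app:profit}.

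\subsection{Small Requests}

\thmsmall*

The random procedure does not look at the profits, and \eqref{eq:future} bounds the future mass of every subset of the requests. We deduce that, for each $X\subseteq R$, the trees have room in expectation for a fraction $1-1/e$ of the mass of $X$. We apply this to the prefixes of the requests in order of profit per unit of size, and add up the resulting bounds. The details are in \cref{app:small}.

\subsection{Single-Source Unsplittable Flow}

\thmunsplit*

After scaling the largest request to $1$, we turn an arc of capacity $u\ge1$ into $\lfloor u\rfloor$ nodes of capacity $1$. This loses a factor of at most $2$, and routing confluently in the new graph loses another factor of $2$. The reduction is given in \cref{app:unsplit}.

\section*{Conclusion and Future Work}
With uniform capacities, confluent routing loses a factor of exactly $2$ against splittable flow in the worst case, and a factor of exactly $e/(e-1)$ if requests may be served partially. These bounds are tight for the flow relaxation. We do not prove a matching hardness of approximation, and a stronger relaxation might give a ratio below $2$. We also do not expect the fraction $1/4$ for unsplittable flow to be optimal, since our reduction rounds the capacities down and imposes confluence where it is not required.

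\clearpage
\appendix

\section{Details of the Maximum Throughput Algorithm}\label{app:throughput}

\paragraph*{Description of the algorithm.}
Algorithm~\ref{alg:main} combines the two parts of \cref{sec:throughput}. After every step, it removes arcs without flow, merges parallel arcs, and deletes isolated free nodes.

\begin{algorithm}
\caption{Confluent routing of throughput at least $\LP/2$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE An optimal solution $(x,f)$ of the relaxation with acyclic support.
\ENSURE A confluent routing.
\STATE Make each sink an open tree. Reveal its requests and treat them as in Part~2.
\WHILE{a free node remains}
\IF{some free node $v$ has a single outgoing arc, and this arc enters a tree}
\STATE Attach $v$. Reveal its requests and treat them as in Part~2.
\ELSIF{$\widehat H$ has a simple directed cycle with at least three arcs}
\STATE Cancel this cycle.
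\ELSE
\STATE Shift, with $\theta=\beta$ if $p_{t_0}\ge p_{t_r}$ and $\theta=-\alpha$ otherwise.
\ENDIF
\ENDWHILE
\STATE Return the trees and their accepted requests.
\end{algorithmic}
\end{algorithm}

\paragraph*{Growing the trees.}
We first show that some step is always available.

\begin{lemma}\label{lem:path}
Suppose that $H$ is acyclic, no tree has an outgoing arc in $H$, and every free node has one. If a free node remains and neither Attach nor Cancel applies, then the path required by Shift exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Ignore the isolated trees. Every other node has an outgoing arc in $\widehat H$. Take a strongly connected component $C$ of $\widehat H$ that no arc leaves. It has at least two nodes.

Each arc with its tail in $C$ lies on a simple directed cycle. Since Cancel does not apply, this cycle has two arcs. Since $H$ is acyclic, these are an arc into a tree and its reverse. Therefore, all arcs of $H$ that leave a free node of $C$ enter trees of $C$. Also, all arcs of $H$ that enter a tree of $C$ come from free nodes of $C$, because their reverse arcs cannot leave $C$.

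Consider the undirected bipartite graph on $C$ formed by these arcs. It is connected. It has no cycle, since each of its edges can be traversed in both directions in $\widehat H$, so that a cycle would allow a Cancel. Every free node has degree at least two in it, since Attach does not apply. Hence it has two leaves, and both are trees with exactly one incoming arc in $H$. The path between these leaves is as required.
\end{proof}

\lemgrow*

\begin{proof}
We show that the following invariants hold between steps.
\begin{description}
\item[(a)] $H$ is acyclic, and no tree has an outgoing arc.
\item[(b)] At each free node, the outflow equals the inflow plus the mass of its requests, and is at most $1$.
\item[(c)] $y_t\le1$ for each tree $t$.
\end{description}
They hold at the start, when $y_t=\load(t)$. Flow conservation also gives $\sum_ty_t=m(R)$ at that time. By (b), a free node without outgoing arcs has no incoming arcs and no requests, and it is deleted. So \cref{lem:path} applies, and no request is ever deleted.

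An Attach contracts $v$ into $t$ and removes the only outgoing arc of $v$, which preserves (a). The inflows and outflows of the other free nodes do not change. In $y_t$, the flow $f(v,t)$ is replaced by the inflow of $v$ plus the mass of its requests, which is the same amount. Afterwards, each revealed request $i$ decreases $y_t$ by $m_i$.

Cancel and Shift change the flow only on existing arcs and keep it nonnegative, so they preserve (a). In a Cancel, the cycle cannot contain both an arc and its reverse. It enters each tree on an arc of $H$ and leaves it on a reverse arc, so no pending flow changes. It leaves each free node $v$ on an arc of $H$, whose flow decreases by $\eta$. If it enters $v$ on an arc of $H$, then the inflow and the outflow of $v$ both decrease by $\eta$. If it enters $v$ on a reverse arc, then both stay the same. Thus (b) and (c) are preserved.

A Shift changes neither the inflow nor the outflow of any free node. It does not change the pending flows of $t_1,\dots,t_{r-1}$, and it changes those of $t_0$ and $t_r$ as stated. All requests in the trees have been revealed at this point, and $t_0$ has only one incoming arc. Hence, after the Shift, $y_{t_0}=f(v_1,t_0)$. This is at most the outflow of $v_1$, and so at most $1$. The same argument applies to $t_r$, which proves (c).

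Every step removes at least one arc of $H$ and adds none, so there are at most $|A|$ steps. At the end there are no free nodes. Hence all requests have been revealed, and all pending flows are $0$. Each attached node joined one tree through one arc of $G$, so the trees are node-disjoint in-trees.

To find a cycle for Cancel, we test for each arc $(u,v)$ of $\widehat H$ whether $u$ can be reached from $v$ without using the arc $(v,u)$. The flows are changed only by additions and subtractions, and they stay in $[0,1]$. They therefore keep a common denominator and have polynomial bit length.
\end{proof}

\paragraph*{Approximation guarantee.}
An open tree has $q_t>1/2$, so its price is positive. The next lemma shows that its price is also small enough to pay for an exchange.

\begin{lemma}\label{lem:price}
Let $t$ be an open tree with at least one accepted request, and let $a$ be the largest accepted size. Then $c_t+p_t\le1-a$.
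\end{lemma}

\begin{proof}
Apply $1-d\le e^{-d}$ to all accepted requests except one of size $a$. This gives $0<q_t\le(1-a)e^{-(c_t-a)}$. Using $\ln w\le w-1$, we obtain
\[
\ln(2q_t)\le\ln(2-2a)-(c_t-a)\le1-a-c_t.
\]
The same inequality with $w=1/(2q_t)$ now yields
\[
1-p_t=\frac1{2q_t}\ge1-\ln(2q_t)\ge a+c_t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:potential}
The potential $\Phi=\sum_t(c_t+p_ty_t)$ never decreases during Algorithm~\ref{alg:main}.
\end{lemma}

\begin{proof}
By \cref{lem:grow}, only Shifts and revealed requests affect $\Phi$. A Shift changes it by $\theta(p_{t_0}-p_{t_r})\ge0$. A request revealed in a closed tree does not change it.

Now let request $i$ be revealed in an open tree. Write $c,q,p,y$ for the values of this tree just before, and $c',p'$ for the values just after. The pending flow becomes $y-m_i$. We have $m_i\le d_i$ and $y\le1$.

Suppose first that $c+d_i\le1$. Then $0\le p'\le p$, and we claim that
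\begin{equation}\label{eq:update}
(1-d_i)p'\ge p-d_i.
\end{equation}
Note that $p-d_i=(1-d_i)-1/(2q)$. If the tree stays open, then $p'=1-1/(2q(1-d_i))$, and \eqref{eq:update} holds with equality. If it closes, then $q(1-d_i)\le1/2$, so the right-hand side is at most $0$ and the left-hand side is $0$. The change in $\Phi$ is therefore
\[
d_i-p'm_i-(p-p')y\;\ge\;d_i-p'd_i-(p-p')\;=\;(1-d_i)p'-(p-d_i)\;\ge\;0.
\]

Suppose next that $c+d_i>1$. Since $d_i\le1$, there are earlier requests, and dropping some of them restores feasibility. Let $a$ be the largest earlier size. The total size exceeded $1$ just before the last drop, so $c'>1-a$. By \cref{lem:price}, we get $c'>c+p\ge c+py$. As $p'=0$, the potential increases.
\end{proof}

\begin{proof}[Proof of \cref{thm:half}]
The algorithm runs in polynomial time by \cref{lem:grow}, and because each $q_t$ is a product of at most $|R|$ numbers $1-d_i$. Each tree has $c_t\le1$, so the output is a confluent routing. Before any request is revealed, $\Phi=\frac12\sum_ty_t=m(R)/2=\LP/2$. At the end, $\Phi=\sum_tc_t$ is the throughput, and \cref{lem:potential} gives the bound. If a splittable flow serves all requests, then $\LP$ is the total demand.
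\end{proof}

\section{Proof of \cref{thm:profit}}\label{app:profit}

\paragraph*{Adding one request.}
The following lemma is the inductive step. The event in it may depend on additional independent randomness.

\begin{lemma}\label{lem:bestfit}
Let $L$ be $y$-good, and let $a,\xi\in(0,1]$ satisfy $y':=y+a\xi\le1$. Then there is an event $\mathcal E$ of probability $\xi/2$ such that $L':=L+a\cdot\mathbf 1_{\mathcal E}$ is $y'$-good.
\end{lemma}

\begin{proof}
We first show that $\Pr[L\le1-a]\ge\xi/2$. If $a>1/2$, then \eqref{eq:good} with $z=1-a$ gives
\[
\Pr[L\le1-a]\ge\frac{1-y}{2a}\ge\frac\xi2.
\]
If $a\le1/2$, then Markov's inequality and $y\le1-a\xi$ give
\[
\Pr[L\le1-a]\ge1-\frac{1-a\xi}{2(1-a)}=\frac\xi2+\frac{(1-2a)(1-\xi)}{2(1-a)}\ge\frac\xi2.
\]

Let $\mathcal E$ be the part of the event $\{L\le1-a\}$ that has probability $\xi/2$ and on which $L$ is largest. We use an independent coin to split the last value of $L$ if necessary. Then $0\le L'\le1$ and $\E[L']=y'/2$. It remains to verify \eqref{eq:good} for $L'$ and $y'$.

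Fix $z\in[0,1/2]$. If $L>z$ throughout $\mathcal E$, then $\Pr[L'\le z]=\Pr[L\le z]$, and the claim follows from $y'\ge y$. Otherwise, $\mathcal E$ contains an outcome with $L\le z$. By the choice of $\mathcal E$,
\begin{equation}\label{eq:gapped}
\text{every outcome outside $\mathcal E$ has $L\le z$ or $L>1-a$.}
\end{equation}
Since $1-y'\ge0$, it suffices to find some $w\in[z,1/2]$ such that
\begin{equation}\label{eq:goal}
\Pr[L'\le z]\ge\frac{1-y'}{2(1-w)}.
\end{equation}

\emph{Case 1: $a>1/2$.} Let $w:=\max\{z,1-a\}$. By \eqref{eq:gapped}, every outcome outside $\mathcal E$ with $L\le w$ has $L'=L\le z$. Using \eqref{eq:good} at $w$ and the inequality $a\ge1-w$, we obtain
\[
\Pr[L'\le z]\ge\Pr[L\le w]-\frac\xi2\ge\frac{1-y}{2(1-w)}-\frac{a\xi}{2(1-w)}=\frac{1-y'}{2(1-w)}.
\]

\emph{Case 2: $a\le1/2$.} Let $w:=\max\{z,a\}$. Split the event $\{L'>z\}$ into its part inside $\mathcal E$, of probability $\lambda\le1/2$, and its part outside $\mathcal E$, of probability $\mu$. On the first part, $L'\ge w$. On the second part, \eqref{eq:gapped} gives $L'>1-a\ge1-w$. Hence
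\[
y'=2\E[L']\ge2\lambda w+2\mu(1-w).
\]
It follows that
\begin{align*}
2(1-w)\Pr[L'\le z]&=2(1-w)(1-\lambda-\mu)\\
&\ge2(1-w)-2\lambda(1-2w)-y'\\
&\ge2(1-w)-(1-2w)-y'\;=\;1-y'.
\end{align*}
This proves \eqref{eq:goal} in both cases.
\end{proof}

\paragraph*{Selecting the requests of one tree.}
We view a run of the random procedure as a sequence of elementary operations. Each is the contraction of one node, the revealing of one request, a Cancel, or a Shift. A \emph{history} is an initial segment of a possible run. There are finitely many histories. A history followed by a Shift has two successors, and every other incomplete history has one.

Fix a tree $t$. For a history $\sigma$, let $y(\sigma)$ be the pending flow of $t$ at the end of $\sigma$. Let $Q_\sigma$ be the random set of requests revealed in $t$ when the run continues from $\sigma$.

\begin{lemma}\label{lem:select}
For each history $\sigma$, there is a random set $B_\sigma\subseteq Q_\sigma$, defined jointly with the continuation of the run from $\sigma$, such that $d(B_\sigma)$ is $y(\sigma)$-good and
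\[
\Pr[i\in B_\sigma]=\frac{x_i}2\Pr[i\in Q_\sigma]\qquad\text{for all }i\in R.
\]
\end{lemma}

\begin{proof}
We use backward induction. If $\sigma$ is a complete run, then $y(\sigma)=0$ and $Q_\sigma=\emptyset$. We take $B_\sigma=\emptyset$. The constant $0$ is $0$-good, because $2(1-z)\ge1$ for $z\le1/2$.

Suppose that the next operation does not reveal a request in $t$. We draw the successor $\sigma'$ as the procedure does and take $B_\sigma:=B_{\sigma'}$. By \cref{lem:grow} and $\E[\theta]=0$, we have $\E[y(\sigma')]=y(\sigma)$. All required properties follow by averaging over $\sigma'$, since the mean and the bound in \cref{def:good} are affine in $y$.

Finally, suppose that the next operation reveals request $i$ in $t$. The successor $\sigma'$ is unique, and $Q_\sigma$ is the disjoint union of $Q_{\sigma'}$ and $\{i\}$. By \cref{lem:grow}, we have $y(\sigma')+d_ix_i=y(\sigma)\le1$. Apply \cref{lem:bestfit} to $L=d(B_{\sigma'})$ with $a=d_i$ and $\xi=x_i$. Set $B_\sigma:=B_{\sigma'}\cup\{i\}$ on the resulting event $\mathcal E$, and $B_\sigma:=B_{\sigma'}$ otherwise. Then $d(B_\sigma)$ is $y(\sigma)$-good, request $i$ is selected with probability $x_i/2$, and the probabilities of the other requests do not change.
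\end{proof}

\begin{proof}[Proof of \cref{thm:profit}]
Apply \cref{lem:select} to the empty history for every tree. Perform one run of the random procedure. Then draw the set of each tree from its conditional distribution given this run. Each set lies in its tree and has total size at most $1$, so we obtain a confluent routing. Every request is revealed in exactly one tree, and hence
\[
\Pr[i\text{ is accepted}]=\sum_{t\in T}\frac{x_i}2\Pr[i\text{ is revealed in }t]=\frac{x_i}2.
\]
This proves the first statement.

The algorithm does not need to compute these sets. It runs the random procedure on an optimal solution of the relaxation. In each tree, it then computes a set of requests of total size at most $1$ whose profit is at least $1-\varepsilon$ times the best possible. The knapsack approximation scheme of~\cite{IK75} does this in time polynomial in the input size and $1/\varepsilon$. By the first statement, the knapsack optima of the trees have expected sum at least $\sum_i\pi_ix_i/2=\LP/2$.
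\end{proof}

\section{Proof of \cref{thm:small}}\label{app:small}

For $X\subseteq R$, let $M_t(X)$ be the total mass of the requests of $X$ that the random procedure reveals in tree $t$.

\begin{lemma}\label{lem:subset}
For every $X\subseteq R$, we have $\sum_{t\in T}\E[\min\{1,M_t(X)\}]\ge(1-1/e)\,m(X)$.
\end{lemma}

\begin{proof}
Fix a tree $t$. At any moment, let $c$ be the mass of $X$ revealed in $t$ so far. Let $h$ be the conditional expectation, given the history, of the mass of $X$ still to be revealed in $t$. By \eqref{eq:future}, we have $h\le1$. Define
\[
g(c):=\max\{0,1-e^{c-1}\},\qquad\Psi:=\min\{1,c\}+g(c)\,h.
\]
An operation that does not reveal a request of $X$ in $t$ leaves $c$ unchanged and preserves $h$ in expectation. It therefore preserves $\Psi$ in expectation.

Now suppose that a request of $X$ with mass $b$ is revealed in $t$. Then $c$ increases by $b$ and $h$ decreases by $b$. If $c\ge1$, then $\Psi$ stays equal to $1$. If $c<1<c+b$, then $\Psi$ changes by
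\[
1-c-g(c)h\ge e^{c-1}-c\ge0.
\]
If $c+b\le1$, then we use that $g$ is non-increasing and that $h\le1$. The change is
\begin{align*}
b-g(c+b)\,b-\bigl(g(c)-g(c+b)\bigr)h&\ge b+(1-b)\,g(c+b)-g(c)\\
&=e^{c-1}\bigl(1-(1-b)e^b\bigr)\ge0.
\end{align*}
At the start $\Psi=(1-1/e)\E[M_t(X)]$, and at the end $\Psi=\min\{1,M_t(X)\}$. The lemma follows by summing over $t$, because $\sum_tM_t(X)=m(X)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:small}]
Run the random procedure on an optimal solution of the relaxation. Number the requests $1,\dots,n$ so that the densities $\rho_i:=\pi_i/d_i$ are non-increasing. Let $\rho_{n+1}:=0$ and $X_j:=\{1,\dots,j\}$.

First allow partial service. In each tree, go through its requests in this order and serve up to $m_i\le d_i$ units of request $i$, until one unit of capacity is used. Tree $t$ then serves exactly $\min\{1,M_t(X_j)\}$ units of $X_j$ for every $j$. By summation by parts and \cref{lem:subset}, the expected profit is
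\begin{align*}
\sum_{j=1}^n(\rho_j-\rho_{j+1})\sum_{t\in T}\E[\min\{1,M_t(X_j)\}]
&\ge\Bigl(1-\frac1e\Bigr)\sum_{j=1}^n(\rho_j-\rho_{j+1})\,m(X_j)\\
&=\Bigl(1-\frac1e\Bigr)\sum_{i=1}^n\pi_ix_i=\Bigl(1-\frac1e\Bigr)\LP.
\end{align*}

Now suppose that requests must be served in full and have size at most $\delta$. In each tree, accept whole requests in the same order, and stop at the first one that does not fit. If all of them fit, we earn at least as much as with partial service. Otherwise, we have filled more than $1-\delta$ units of capacity with the densest requests of the tree. We then earn at least $1-\delta$ times the largest profit that partial service can earn in this tree.
\end{proof}

\section{Proof of \cref{thm:unsplit}}\label{app:unsplit}

\begin{proof}
Reverse all arcs, so that request $i$ travels from a node $s_i$ to a common sink $\tau$. Requests with $s_i=\tau$ are accepted for free, so we assume that there are none. Scale sizes and capacities so that $d_i\le1\le u_e$ for all requests $i$ and arcs $e$.

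Compute an optimal fractional solution. It consists of $x\in[0,1]^R$ and a flow $\varphi\le u$ that sends $d_ix_i$ units from each $s_i$ to $\tau$. Cancel its cycles and keep only the arcs of its support. In an undirected graph, orient each edge in the direction of its flow. The resulting graph is acyclic, and no arc leaves $\tau$. Since $\varphi_e\le|R|$, the integer $n_e:=\min\{\lfloor u_e\rfloor,|R|\}$ satisfies
\[
1\le n_e\le u_e\qquad\text{and}\qquad\varphi_e\le2n_e.
\]

We build an instance of the confluent flow problem of polynomial size. It has $n_e$ nodes for each arc $e$, called the \emph{copies} of $e$, and one node for each request, at which that request is located. The node of request $i$ has an arc to every copy of every arc that leaves $s_i$. Every copy of an arc $(v,w)$ has an arc to every copy of every arc that leaves $w$. The sinks are the copies of the arcs that enter $\tau$.

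Decompose $\varphi/2$ into paths, with total value $d_ix_i/2$ for request $i$. Lift each path to the new graph by spreading its flow evenly over all ways of choosing one copy of each of its arcs. Each copy of $e$ then has load $\varphi_e/(2n_e)\le1$, and each request node has load at most $1/2$. Hence $x/2$ is feasible for the relaxation of the new instance, whose value is therefore at least half of the original fractional optimum.

Conversely, a confluent routing in the new graph gives each accepted request $i$ a path from $s_i$ to $\tau$ in the original graph. Each copy of $e$ carries at most one unit, so $e$ carries at most $n_e\le u_e$ units. The two claims now follow from \cref{thm:half,thm:profit}.
\end{proof}

\section{Integrality gap}\label{app:gap}

\lemgap*

\begin{proof}
The example in the introduction proves the first statement, since $k/(2k-1)$ tends to $1/2$.

For the second statement we use a triangular grid, as in the congestion lower bound of Chen et al.~\cite{CKLRSV07}. Consider the following instance.
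\begin{itemize}
\item The nodes are the pairs $(\ell,j)$ with $1\le j\le\ell\le k$. We call $\ell$ the level of $(\ell,j)$. The sinks are the nodes of level $k$.
\item For $\ell<k$, node $(\ell,j)$ has arcs to $(\ell+1,j)$ and $(\ell+1,j+1)$.
\item Each node of level $\ell$ has demand $1/\ell$, divided into requests of size at most $\delta$.
\end{itemize}
The total demand is $k$. Let $(\ell,j)$ send $(\ell+1-j)/(\ell+1)$ units to $(\ell+1,j)$ and $j/(\ell+1)$ units to $(\ell+1,j+1)$. Every node of level $\ell+1$ then receives $\ell/(\ell+1)$ units and has load exactly $1$. Hence this splittable flow serves all requests.

Let $k$ be large, and let $b$ be the largest integer with $\sum_{\ell=b+1}^k1/\ell\ge1$. Then $b/k$ tends to $1/e$. Take any confluent routing, and extend its trees so that they cover all nodes. Suppose that $r$ of the trees meet level $b$. Together, these trees contain all nodes of the first $b$ levels, whose demand is $b$. Each of them also contains at least one node of every later level. The demand located in these $r$ trees is therefore at least
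\[
b+r\sum_{\ell=b+1}^k\frac1\ell\;\ge\;b+r.
\]
They can serve at most $r$ units, even with partial service. So at least $b$ of the $k$ units of demand remain unserved.
\end{proof}

\end{document}
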